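# Global Sensitivity-Conditioning: Beyond Contraction on Multiple Time Scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sensitivity-conditioning interconnects subsystems designed on separate time scales by feeding the velocity of the slower states forward to the faster ones. Its known global stability guarantee requires globally Lipschitz vector fields and a contraction condition on the whole state space. We show that one further feed-forward term removes both requirements. If any number of continuous subsystems are globally asymptotically stable on their own time scales, and the usual eigenvalue condition holds at the equilibrium, then a large enough gain in this term makes the interconnection globally asymptotically stable. If the vector fields are Lipschitz and the subsystems are uniformly exponentially stable with rate $c$, then every rate below $c$ is attained globally. Counterexamples show that the eigenvalue condition and the Lipschitz condition cannot be dropped, that the rate $c$ cannot always be attained, and that no continuous static rule based on local information works for all such systems. In the Lipschitz case, a single adaptive gain gives global convergence without tuning.

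## I. Introduction

Cascade controllers and nested optimization algorithms are usually designed one layer at a time, with the slower layers frozen and the faster layers at steady state. Singular perturbation theory [2], [3] justifies this when the time scales are far apart. Global asymptotic stability of the layers then gives semiglobal practical stability of the interconnection [4]. Global results require further growth or contraction conditions [3, Ch. 11], [5]–[7].

Picallo, Bolognani and Dörfler [1] replaced time-scale separation by *sensitivity-conditioning*. Each subsystem receives the velocity of the slower states, multiplied by the sensitivity of its own steady state. Their main result [1, Thm. 1] shows, for $N$ subsystems, that the steady-state manifolds are invariant and that the eigenvalues of the separated design are preserved. It also gives global exponential stability when the vector fields are globally Lipschitz and certain extended total derivatives are contracting, in constant metrics, at every point. As they note, this is stricter than contraction of the reduced subsystems.

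Later work gives exact tracking for a parameter-dependent system that contracts in an arbitrary norm [8], studies approximate sensitivities for power converters [9], and treats bilevel problems with a strongly convex lower level [10], [11]. The closest global result without contraction is due to Liu and Jiang [12]. They rescale two subsystems by state-dependent factors, under a condition that compares the speed of the slow state with the decay of the fast one. They allow disturbances and nonhyperbolic equilibria, which we do not. However, they assume that the slow subsystem is input-to-state stable with respect to the fast error, and that the fast subsystem is stable uniformly in the slow state.

In this work we ask whether stability of the separate subsystems is enough. For the interconnection of [1], it is not. It becomes enough once each subsystem is also accelerated in proportion to the speed of the slower ones.

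Our contributions are as follows. First, we prove global asymptotic stability for any number of subsystems, with no contraction, growth, uniformity or input-to-state stability hypothesis. The vector fields need to be differentiable only at the equilibrium, and the sensitivities need to be accurate only there. Second, for Lipschitz vector fields we prove global exponential stability at every rate below that of the subsystems, and we give an adaptive version. Third, we strengthen the global part of [1, Thm. 1] for the unmodified interconnection. Fourth, we show by counterexamples that the main result is sharp.

Section II motivates the new term, and Section III states the results. Section IV gives the counterexamples, and Section V an application to bilevel optimization. Section VI concludes.

## II. Motivation

Consider two subsystems

$$\dot x_1=f_1(x_1,x_2),\qquad \dot x_2=f_2(x_1,x_2)+u. \tag{1}$$

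Singular perturbation uses $u=(\epsilon^{-1}-1)f_2$. Sensitivity-conditioning uses $u=S\dot x_1$ with $S=-(\nabla_{x_2}f_2)^{-1}\nabla_{x_1}f_2$. Both fail on the standard cascade (see [13, Ch. 4])

$$f_1=-x_1+x_1^2x_2,\qquad f_2=-x_2, \tag{2}$$

although each separated subsystem is just $\dot z=-z$. Under singular perturbation, $w=x_1x_2$ satisfies $\dot w=w(w-1-\epsilon^{-1})$, so some solutions escape in finite time for every $\epsilon>0$. Since $S=0$, sensitivity-conditioning is the case $\epsilon=1$. The slow subsystem is not input-to-state stable with respect to $x_2$, so the hypotheses of [12] fail as well.

We propose instead

$$u=S\dot x_1+k\,|\dot x_1|\,f_2. \tag{3}$$

The new term gives the second subsystem $k$ extra units of time for each unit of distance travelled by the first. In (2), let $\ell(t)$ be this distance and let $k>0$ be constant. Then $|x_2(t)|=e^{-t-k\ell(t)}|x_2(0)|$ and $|x_1(t)|\le|x_1(0)|+\ell(t)$, so

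$$|x_1(t)x_2(t)|\le\big(|x_1(0)|+1/k\big)\,|x_2(0)|\,e^{-t}.$$

As $\dot x_1=(-1+x_1x_2)x_1$, the origin is globally asymptotically stable for every $k>0$.

The new term vanishes when $x_1$ is at rest and when $x_2$ is at steady state, and it is of second order at the equilibrium. It therefore preserves the local properties established in [1].

## III. Sensitivity-Conditioning for Multiple Systems

### A. Steady states and sensitivities

Consider states $x_i\in\mathbb R^{n_i}$ and vector fields $f_i(x)$, where $x=(x_1,\dots,x_N)$ is ordered from slow to fast. We write $x_{<i}=(x_1,\dots,x_{i-1})$, and similarly $x_{\le i}$, $f_{>i}$ and so on. An empty vector has norm zero. The symbol $|\cdot|$ denotes the Euclidean norm or the induced matrix norm, and $D^+$ is the upper right Dini derivative. Solutions need not be unique, and stability statements refer to all maximal solutions.

The separated subsystems are defined for $i=N,\dots,1$ in turn. Let $\pi_i(x_{\le i})$ be the full state obtained by keeping $x_{\le i}$ and setting successively $x_j=h_j(x_{<j})$ for $j=i+1,\dots,N$. With $g_i=f_i\circ\pi_i$, the $i$-th subsystem is

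$$\Sigma_i:\quad \frac{dz}{d\tau}=g_i(p,z),\qquad p=x_{<i}\ \text{frozen}, \tag{4}$$

and $h_i(p)$ denotes its equilibrium. In [1], $h_i$ and $g_i$ are called $x_i^s$ and $f_i^r$.

**Assumption 1 (Stable subsystems).** The map $f$ is continuous. For every $i$ and every $p$, the system $\Sigma_i$ has a globally asymptotically stable equilibrium $h_i(p)$.

The next lemma shows that each $h_i$, and hence each $g_i$, is then continuous.

**Lemma 1 (Parametrized Lyapunov function).** Let $g(p,z)$ be continuous, and suppose that for every $p$ the system $\dot z=g(p,z)$ has a globally asymptotically stable equilibrium $h(p)$. Then $h$ is continuous, and there is a $C^1$ function $V(p,z)\ge0$ such that:

1. $V$ vanishes exactly on the graph of $h$;
2. $\nabla_zV\cdot g<0$ off this graph;
3. $V(p,z)\to\infty$ as $|z|\to\infty$, uniformly for $p$ in compact sets.

*Proof.* See Appendix A. ∎

Put $e_i=x_i-h_i(x_{<i})$. By downward induction,

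$$\mathcal M_i:=\{x: e_{\ge i}=0\}=\{x: f_{\ge i}(x)=0\}.$$

In particular $f$ has exactly one zero, which we take to be the origin.

The sensitivities of [1] come from block elimination. Given a block matrix $J$, set $J^N=J$ and $A_i=J^i_{ii}$, where for $i=N,\dots,2$

$$S_i^*=-A_i^{-1}J^i_{i,<i},\qquad J^{i-1}=J^i_{<i,<i}+J^i_{<i,i}S_i^*. \tag{5}$$

Induction on $i$ gives

$$J=UM, \tag{6}$$

where $U$ is block upper triangular with diagonal blocks $A_i$, and the $i$-th block row of $M$ is $[\,-S_i^*\ \ I\ \ 0\,]$.

**Assumption 2 (Eigenvalue condition).** The map $f$ is differentiable at the origin, and the elimination (5) for $J=\nabla f(0)$ produces Hurwitz matrices $A_N,\dots,A_1$.

Let $-\alpha<0$ be the largest real part of their eigenvalues. If $f$ is $C^1$, then $A_i=\nabla_{x_i}g_i(0)$ and $S_i^*=\nabla h_i(0)$, so Assumption 2 is the local stability condition of [1]. The next assumption is used only for global exponential estimates.

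**Assumption 3 (Exponentially stable subsystems).** The map $f$ is globally Lipschitz. There are $\kappa\ge1$ and $c>0$ such that, for all $i$ and $p$, the solutions of $\Sigma_i$ satisfy

$$|z(\tau)-h_i(p)|\le\kappa e^{-c\tau}|z(0)-h_i(p)|.$$

If $f$ is differentiable at the origin, Assumption 3 implies Assumption 2 with $\alpha\ge c$; see Appendix B. The hypotheses of the global part of [1, Thm. 1] imply all three assumptions.

### B. Sensitivity-conditioning with a speed gain

Choose continuous matrix functions $S_i(x)$ and a continuous gain $k=k(t,x)\ge0$. The interconnection is $\dot x=v$, where $v$ is computed from slow to fast:

$$v_1=f_1,\qquad v_i=f_i+S_i(x)\,v_{<i}+k\,|v_{<i}|\,f_i\quad(i\ge2). \tag{7}$$

With $k=0$ and the extended sensitivities of [1], this is the interconnection of [1]. For $N=2$, it belongs to the generalized family of [1, Sec. III-C], with $H_1=I$ and $H_2=(1+k|f_1|)I$.

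**Proposition 1 (Eigenvalues and positive invariance).** Let Assumptions 1 and 2 hold, and let $k=k(x)$.

1. If $S_i(0)=S_i^*$ for all $i$, then $v$ is differentiable at the origin and its Jacobian is similar to $U$.
2. Suppose that $v$ is locally Lipschitz and that, for every $j\ge i$, the map $h_j$ is $C^1$ and $S_j=\nabla h_j$ on $\mathcal M_i$. Then $\mathcal M_i$ is positively invariant.

*Proof.* 1) Since $f=O(|x|)$, (7) gives $v=O(|x|)$ and then $Mv=f+o(|x|)$. The Jacobian is $M^{-1}J=M^{-1}UM$.

2) On $\mathcal M_i$ we have $f_j=0$, and so $v_j=\nabla h_j\,v_{<j}$, for all $j\ge i$. Thus $v$ is tangent to $\mathcal M_i$, and uniqueness of solutions gives invariance. ∎

**Theorem 1 (Global sensitivity-conditioning).** Let Assumptions 1 and 2 hold, and fix $\lambda\in(0,\alpha)$. There is $\delta>0$, depending only on $\nabla f(0)$ and $\lambda$, such that the following statements hold for (7) whenever $|S_i(0)-S_i^*|\le\delta$ for all $i$.

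1. **Local stability for every gain.** There are $r,C>0$, independent of $k$, such that every solution with $|x(0)|\le r$ satisfies

$$|x(t)|\le Ce^{-\lambda t}|x(0)|\qquad\text{for all }t\ge0. \tag{8}$$

2. **Global asymptotic stability.** There is a continuous function $k_*(x)\ge0$, vanishing near the origin, such that the origin is globally asymptotically stable for every gain $k\ge k_*$.

3. **Global exponential stability.** Suppose also that Assumption 3 holds, that $\lambda<c$, and that the $S_i$ are bounded. There are constants $K_*$ and $C$ such that (8) holds for all solutions whenever

$$k\ge\frac{K_*}{1+|f(x)|}. \tag{9}$$

*Proof.* See Appendix B. ∎

With equality in (9), the input added to subsystem $i$ has norm at most $(|S_i|+K_*)|v_{<i}|$. It is thus a feed-forward term with bounded gain, like the one in [1].

**Remark 1 (Computing the sensitivities).** Theorem 1 allows $S_i\equiv S_i^*$, and it allows large errors in $S_i$ away from the origin. If $f$ is $C^1$, one can also avoid knowing the equilibrium. Run (5) on $\nabla f(x)$, replacing $A_i^{-1}$ by the Levenberg–Marquardt inverse

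$$\big(A_i^\top A_i+|f(x)|^2I\big)^{-1}A_i^\top. \tag{10}$$

Since $f$ vanishes only at the origin, the resulting $S_i(x)$ are continuous everywhere and exact at the origin. Under Assumption 3 they are bounded, because (10) has norm at most $1/(2|f|)$ and $|x|\le C|f(x)|$ by Appendix B. If every $\nabla_{x_i}g_i$ is invertible on the graph of $h_i$, one can use $|f_{\ge i}|^2$ in (10). This gives $S_i=\nabla h_i$ on $\mathcal M_i$, as required for invariance.

**Remark 2 (Connection to singular perturbation).** Away from the equilibrium, the new term creates a temporary separation of time scales, as in [12]. It never changes the equation of the slowest subsystem, and it does not affect the linearization. Proposition 4 shows that a threshold depending on global information cannot be avoided by a static design.

### C. Adaptive sensitivity-conditioning

Under Assumption 3 the threshold can be found online, by the classical argument of high-gain adaptive control [14].

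**Corollary 1 (Convergence without tuning).** Under the hypotheses of Theorem 1.3, let

$$k=\frac{K}{1+|f(x)|},\qquad \dot K=|f(x)|,\qquad K(0)\ge0.$$

Then every solution exists for all $t\ge0$, the gain $K$ is bounded, and $|x(t)|=O(e^{-\lambda t})$.

*Proof.* Let $[0,T)$ be the maximal interval of existence. The proof of Theorem 1 uses only the current value of $k$. So if $K(t_0)\ge K_*$ for some $t_0$, then $x$ decays exponentially on $[t_0,T)$, and $\int_0^T|f|\,dt<\infty$. Otherwise this integral is at most $K_*$. In both cases $K$ is bounded.

By (7), $|v|\le C'|f|$ along the solution for some constant $C'$. Hence $x$ has finite length and converges, and $T=\infty$. Since $|f|$ is integrable, $f$ vanishes at the limit, which is therefore the origin. Theorem 1.1 gives the rate. ∎

Together with (10), this interconnection uses only the current values of $f$ and $\nabla f$.

### D. Sensitivity-conditioning with zero gain

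Under contraction, the global part of [1, Thm. 1] can be improved without changing the dynamics. Apply (5) to $\nabla f(x)$ at every $x$, obtaining $A_i(x)$, $U(x)$ and $M(x)$. The $A_i(x)$ are the extended total derivatives $D_{x_i}f_i$ of [1], and the interconnection of [1] is $M(x)\dot x=f(x)$.

**Proposition 2 (Contraction near the steady states).** Let $f$ be $C^1$ and globally Lipschitz with $f(0)=0$, and let the $A_i(x)$ have uniformly bounded inverses. Suppose there are norms $\|\cdot\|_i$ with logarithmic norms $\mu_i$, rates $c_i>0$, and $\varrho\in(0,\infty]$ such that

$$\mu_i(A_i(x))\le-c_i\quad\text{whenever }|f_{>i}(x)|<\varrho. \tag{11}$$

Let $c=\min_ic_i$, and let $m$ be the number of indices with $c_i=c$. Then the solutions of $M(x)\dot x=f(x)$ satisfy

$$|x(t)|\le\Gamma(|x(0)|)\,(1+t)^{m-1}e^{-ct}\,|x(0)|,$$

where $\Gamma$ is nondecreasing, and is constant if $\varrho=\infty$.

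*Proof.* The matrices $U$, $M$ and their inverses are bounded, so $(\nabla f)^{-1}$ is bounded. By Hadamard's theorem [15, Thm. 5.3.10], a $C^1$ map of $\mathbb R^n$ with uniformly bounded inverse Jacobian is a diffeomorphism of $\mathbb R^n$. Thus $f$ is bi-Lipschitz.

As in [1] and [8], we follow the residual $y=f(x)$. By (6), $\dot y=U(x)y$. Solutions are therefore global, and for some constant $L$,

$$D^+\|y_i\|_i\le\mu_i(A_i(x))\,\|y_i\|_i+L|y_{>i}|,\qquad \mu_i(A_i(x))\le L.$$

Let $m_i$ count the indices $j\ge i$ with $c_j=c$. We show by downward induction that $|y_{\ge i}(t)|\le\Gamma_i(|y(0)|)\,\psi_i(t)\,|y(0)|$. Here $\psi_i=(1+t)^{m_i-1}e^{-ct}$ if $m_i\ge1$, and $\psi_i=e^{-c't}$ for some $c'>c$ if $m_i=0$.

The bound for $i+1$ gives $|y_{>i}(t)|<\varrho$ for all $t\ge T$, where $T$ is a nondecreasing function of $|y(0)|$. We can take $T=0$ if $i=N$ or $\varrho=\infty$. Grönwall's inequality then yields

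$$\|y_i(t)\|_i\le e^{(L+c_i)T}\Big(e^{-c_it}\|y_i(0)\|_i+L\int_0^te^{-c_i(t-s)}|y_{>i}(s)|\,ds\Big).$$

If $c_i>c$, the convolution preserves the form of $\psi_{i+1}$, possibly with a smaller $c'>c$. If $c_i=c$, it raises the count by one. This completes the induction. ∎

**Remark 3 (Connection to the contraction condition of [1]).** The global part of [1, Thm. 1] is the case $\varrho=\infty$ with weighted Euclidean norms and $c_i=\eta_i/2$. The chain $f_i=-cx_i+x_{i+1}$, with $x_{N+1}=0$, shows that the time dependence above is optimal.

Suppose instead that only the reduced subsystems are contracting, so that the inequality in (11) holds where $f_{>i}=0$. If $\nabla f$ is uniformly continuous, then so are the $A_i$. Since $f^{-1}$ is Lipschitz, (11) then holds with any smaller rates and some $\varrho>0$.

## IV. Limits of Feed-Forward Conditioning

A continuous vector field $v$ is a *feed-forward conditioning* of $f$ if $v_1=f_1$ and $|v_i-f_i|\le b(x)|v_{<i}|$ for some locally bounded $b$. Equivalently, $M(x)v=f$ for some locally bounded, block unit lower triangular matrix $M(x)$. This class contains the interconnection of [1], and (7) with $k=k(x)$.

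### A. Hypotheses and rate

**Proposition 3 (Sharpness).** The following hold for two scalar subsystems.

1. The system $f=(x_1-2x_2^3,\ x_1-x_2^3)$ satisfies Assumption 1, but the origin is unstable under every feed-forward conditioning.
2. There is a smooth $f$ satisfying Assumptions 1 and 2, with both subsystems equal to $\dot z=-z$, for which no feed-forward conditioning is globally exponentially stable.
3. The system $f=(-x_1+x_2,\ -x_2)$ satisfies Assumption 3 with $c=1$. No feed-forward conditioning that is differentiable at the origin satisfies (8) with $\lambda=1$, even locally.

*Proof.* 1) Here $h_2(x_1)=x_1^{1/3}$ and $g_1(x_1)=-x_1$, so Assumption 1 holds. Near the origin, $|v_2|\le C(|x_1|+|x_2|^3)$. In a small ball, on the set where $x_1\ge4|x_2|^3$, we therefore have

$$\dot x_1\ge\frac{x_1}{2},\qquad \frac{d}{dt}\,4|x_2|^3\le15Cx_2^2\,x_1\le\frac{x_1}{4}.$$

A solution starting at $(a,0)$ with small $a>0$ stays in this set while it is in the ball. So $x_1$ grows exponentially until the solution leaves the ball.

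2) Take $f=(-x_1\chi(x_1^2x_2),\ -x_2)$, where $\chi$ is smooth, $\chi(0)=1$, and $\chi=0$ on $[1,\infty)$. Where $x_1^2x_2\ge1$ we have $f_1=0$, and hence $v=(0,-x_2)$. For $a>1$, the solution from $(a,1)$ is $(a,e^{-t})$ until $t=2\log a$. At that time $|x(t)|\ge|x(0)|/\sqrt2$. Since $a$ is arbitrary, no global exponential estimate holds.

3) The derivative of $v_2-f_2$ at the origin vanishes on the line $f_1=0$. Hence, for some $s$,

$$\nabla v(0)=\begin{bmatrix}-1&1\\-s&s-1\end{bmatrix},\qquad\det\nabla v(0)=1.$$

An estimate (8) with $\lambda=1$ passes to the linearization by rescaling, so $|e^{t\nabla v(0)}|\le Ce^{-t}$. Both eigenvalues then have real part at most $-1$, and their product is $1$, so both equal $-1$. The same bound excludes a Jordan block. This forces $\nabla v(0)=-I$, which is false. ∎

Thus Assumption 2 cannot be dropped from Theorem 1.2, and the Lipschitz condition cannot be dropped from Theorem 1.3. The range $\lambda<c$ cannot be enlarged.

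### B. Static local rules

A *static local rule* for (1) is a continuous function $\mathcal U$ of $x$ and of the derivatives of $f$ at $x$ of orders $0,\dots,d$, for some finite $d$. We require that it be defined at least where $\nabla_{x_2}f_2$ is invertible, and that it vanish when $f_1(x)=0$. The sensitivity term of [1] is such a rule.

**Proposition 4 (No universal static rule).** Let $n_1=n_2=2$. For every static local rule $\mathcal U$, there is a smooth $f$ such that:

1. $f$ is linear outside a compact set and satisfies Assumptions 1–3;
2. the system (1) with $u=\mathcal U$ has a nonempty compact positively invariant set that does not contain the origin.

*Proof.* Let $R$ be the rotation by $\pi/2$. Take a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/6]$ and to $0$ on $[1/4,\infty)$. Take a smooth $\psi:[0,\infty)\to[0,3/2]$ that vanishes outside $(1/2,3/2)$ and equals $2-s$ for $s\in[2/3,4/3]$. For $\sigma\in(0,1]$, write $q=x_1/\sigma$ and set

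$$f_1=16(\sigma x_2-x_1),\qquad f_2=Rx_2+\big(\chi(|x_2-q|)\,\psi(|x_2|)-1\big)x_2. \tag{12}$$

This map is smooth, and it is linear outside a compact set.

With $x_1$ frozen, $x_2$ turns at unit angular speed and $\frac{d}{d\tau}\log|x_2|=\chi\psi-1$. The product $\chi\psi$ is nonzero only if $|x_2|>1/2$ and $|x_2-q|<1/4$. The angle between $x_2$ and $q$ is then less than $\pi/6$, which happens during at most one sixth of each turn. Hence

$$|x_2(\tau)|\le e^{\pi/2}e^{-3\tau/4}|x_2(0)|.$$

So $h_2=0$ and $g_1=-16x_1$, and Assumptions 1–3 hold.

Now consider

$$\mathcal T=\{x:\ 3/4\le|x_2|\le5/4,\ \ |x_2-q|\le1/8\}.$$

Near $\mathcal T$, the map $f$ agrees with

$$\bar f^{\sigma}=\big(16(\sigma x_2-x_1),\ Rx_2+(1-|x_2|)x_2\big),$$

which is also defined for $\sigma=0$. We have $\det\nabla_{x_2}\bar f_2^\sigma=1+(1-|x_2|)(1-2|x_2|)\ge7/8$. Thus $\mathcal U$, evaluated on $\bar f^\sigma$, is jointly continuous in $(\sigma,x)$ for $x_2\neq0$. It vanishes when $\sigma=0$ and $x_1=0$. On $\mathcal T$ we have $|x_1|\le2\sigma$, so by compactness $|\mathcal U|\le1/8$ on $\mathcal T$ for small $\sigma$.

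Fix such a $\sigma$. On $\mathcal T$ we have $|\dot x_2|\le27/16$ and $\dot q=16(x_2-q)$. On the three faces of $\mathcal T$,

$$\begin{aligned}
|x_2|=3/4:&\quad \tfrac{d}{dt}|x_2|\ge\tfrac3{16}-\tfrac18>0,\\
|x_2|=5/4:&\quad \tfrac{d}{dt}|x_2|\le-\tfrac5{16}+\tfrac18<0,\\
|x_2-q|=1/8:&\quad \tfrac{d}{dt}|x_2-q|\le\tfrac{27}{16}-2<0.
\end{aligned}$$

Therefore $\mathcal T$ is positively invariant. ∎

The sensitivity term of [1] vanishes on $\mathcal T$, because $\nabla_{x_1}f_2=0$ there. So (12) with $\sigma=1$ shows explicitly that Theorem 1 is false for the interconnection of [1]. Both Theorem 1.3 and Corollary 1 apply to this system.

## V. Example: Bilevel Optimization

Consider minimizing $F_1(x_1,x_2)$ subject to $x_2\in\arg\min F_2(x_1,\cdot)$, with $F_1\in C^2$ and $F_2\in C^3$. The flow in [1, Sec. V] converges locally, and the global analyses in [10], [11] use a strongly convex lower level. The following result needs no convexity at either level.

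**Corollary 2 (Global convergence).** Suppose that each $F_2(x_1,\cdot)$ is coercive and has a single critical point $h(x_1)$, at which its Hessian is positive definite. Suppose that $F_1^r(x_1)=F_1(x_1,h(x_1))$ has the same properties. With $H=\nabla^2_{x_2x_2}F_2$, put

$$S=-\big(H^2+|\nabla_{x_2}F_2|^2I\big)^{-1}H\,\nabla^2_{x_2x_1}F_2.$$

Then there is a continuous $k_*$ such that, for every $k\ge k_*$, the solution of the bilevel problem is globally asymptotically stable for

$$\dot x_1=-\nabla_{x_1}F_1-S^\top\nabla_{x_2}F_1,\qquad \dot x_2=-(1+k|\dot x_1|)\,\nabla_{x_2}F_2+S\dot x_1.$$

*Proof.* The matrix $S$ is defined everywhere, is $C^1$, and equals $\nabla h$ on the graph of $h$. The separated subsystems are therefore the gradient flows of $F_2(x_1,\cdot)$ and $F_1^r$. Coercivity and uniqueness of the critical points give Assumption 1. At the solution, $A_2=-H$ and $A_1=-\nabla^2F_1^r$, which gives Assumption 2. Apply Theorem 1.2. ∎

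## VI. Conclusion and Outlook

Global stability of a design on separate time scales can be transferred to a single time scale by feed-forward terms alone, provided the eigenvalue condition holds at the equilibrium. For Lipschitz vector fields and uniformly exponentially stable subsystems, the loss in rate can be made arbitrarily small. The price is a gain that depends on global information or is adapted online.

Some questions remain. The threshold $k_*$ comes from converse Lyapunov functions and is not explicit in general. Our adaptive law covers only the setting of Assumption 3. We have not treated discrete time, input saturation, or subsystems with several equilibria.

## Appendix A: Proof of Lemma 1

We use Kurzweil's converse theorem [16]; see also [17]. It states that a globally asymptotically stable equilibrium of a continuous vector field admits a smooth, positive definite, radially unbounded Lyapunov function whose derivative along the field is negative away from the equilibrium. Let $V^q(z)$ be such a function for $g(q,\cdot)$.

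For $0<a<b$, compactness gives an open neighborhood $P(q,a,b)$ of $q$ such that

$$\nabla V^q(z)\cdot g(p,z)<0\quad\text{if }p\in P(q,a,b)\text{ and }a\le V^q(z)\le b.$$

For these $p$, the closed set $\{V^q\le a\}$ is positively invariant for $g(p,\cdot)$, so it contains $h(p)$. These sets shrink to $h(q)$ as $a\to0$, so $h$ is continuous.

Let $\rho_{a,b}$ be smooth, equal to $0$ on $(-\infty,a]$ and to $1$ on $[b,\infty)$, with $\rho_{a,b}'>0$ on $(a,b)$. For a smooth $\chi\ge0$ with compact support in $P(q,a,b)$, put

$$w(p,z)=\chi(p)\,\rho_{a,b}(V^q(z)). \tag{13}$$

This function is nonnegative, vanishes on the graph of $h$, and satisfies $\nabla_zw\cdot g\le0$ everywhere. Both $w$ and its gradient are bounded.

Given $(q,z_0)$ off the graph, choose $a<V^q(z_0)<b$ and $\chi(q)>0$. Then $w>0$ and $\nabla_zw\cdot g<0$ near $(q,z_0)$. Countably many such neighborhoods cover the complement of the graph. Sum the corresponding functions with positive weights small enough for convergence in $C^1$. The sum $V_0$ has properties 1 and 2.

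To obtain property 3, fix an integer $m\ge1$. For each $q$, take $a_q>\max_{|z|\le m}V^q(z)$ and $b_q=a_q+1$. Choose a locally finite smooth partition of unity, each member of which has compact support in some $P(q,a_q,b_q)$. Let $w_m$ be the sum of the corresponding functions (13). Then $w_m=0$ for $|z|\le m$. For $p$ in any compact set, $w_m=1$ once $|z|$ is large enough. The sum $\sum_mw_m$ is locally finite, and $V=V_0+\sum_mw_m$ has all three properties. ∎

## Appendix B: Proof of Theorem 1

Parts 1 and 3 use maxima of weighted Lyapunov functions, as in small-gain theory [12], [18]. Part 2 uses a sum of Lyapunov functions with state-dependent dead zones.

### 1) Local stability

Put $\xi=Mx$, with $M$ from (6). Then $f(x)=U\xi+\omega(x)$ with $\omega(x)=o(|x|)$, and (7) gives

$$\dot\xi_i=(1+k|v_{<i}|)f_i+(S_i-S_i^*)v_{<i}. \tag{14}$$

Choose $\epsilon>0$ with $\lambda+3\epsilon<\alpha$. Choose inner products, with norms $\|\cdot\|_i$, such that $\langle w,A_iw\rangle_i\le-(\lambda+3\epsilon)\|w\|_i^2$. Multiplying these norms by constants that increase quickly with $i$, we can also arrange that

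$$\sum_{j>i}\|U_{ij}\xi_j\|_i\le\epsilon Q,\qquad\text{where } Q:=\max_j\|\xi_j\|_j.$$

Take $C_0$ such that $\|w\|_i\le C_0|w|$ and $|Jx|\le C_0Q$. These choices depend only on $J$ and $\lambda$.

The number $\delta\in(0,1/2]$ is fixed below. Choose $q>0$, independently of $k$, so that on $\{Q\le q\}$

$$\|\omega_i\|_i\le\epsilon Q,\qquad|f|\le2C_0Q,\qquad|S_i-S_i^*|\le2\delta.$$

Suppose that $0<Q\le q$, and let $i$ be any index with $\|\xi_i\|_i=Q$. Then $\langle\xi_i,f_i\rangle_i\le-(\lambda+\epsilon)Q^2$, so (14) gives

$$\frac{d}{dt}\|\xi_i\|_i\le-(\lambda+\epsilon)(1+k|v_{<i}|)\,Q+2C_0\delta\,|v_{<i}|. \tag{15}$$

If $kQ\ge1$, the right side is at most $-\lambda Q$, provided that $2C_0\delta\le\lambda$.

If $kQ<1$, then $k|f_j|\le2C_0$ for all $j$, and (7) gives

$$|v_j|\le2C_0Q+(|S_j^*|+1+2C_0)\,|v_{<j}|.$$

Hence $|v|\le C_1Q$, where $C_1$ depends only on $J$ and $\lambda$. The right side of (15) is again at most $-\lambda Q$, provided that $2C_0C_1\delta\le\epsilon$.

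Fix $\delta$ satisfying both conditions. Then $D^+Q\le-\lambda Q$ whenever $0<Q\le q$, whatever the value of $k$. Since $Q$ is a norm of $x$, part 1 follows. In particular, every solution that enters the open set $\mathcal B=\{Q<q\}$ converges to the origin.

### 2) Global asymptotic stability

It remains to show that every solution enters $\mathcal B$. Let $V_i(x_{\le i})$ be the function given by Lemma 1 for $g_i$.

*Step 1: dead zones.* We choose smooth functions $a_j(x_{<j})>0$, with $a_1$ constant, and put $Y_j=V_j-a_j$. For $1\le i\le j$, define the closed sets

$$Z_{ij}=\{x_{\le j}:Y_i\ge0,\ Y_{i+1}\le0,\dots,Y_j\le0\},\qquad Z_{0j}=\{x_{\le j}:Y_1\le0,\dots,Y_j\le0\}.$$

We require that

$$\pi_j(Z_{0j})\subset\mathcal B,\qquad\nabla_{x_i}V_i\cdot(f_i\circ\pi_j)<0\ \text{ on }Z_{ij}\quad(1\le i\le j). \tag{16}$$

For $j=1$, any small $a_1$ works, since $\pi_1(0)=0\in\mathcal B$.

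Suppose that (16) holds for $j-1$. Let $E$ be the set of points $x_{\le j}$ at which one of the following holds:

- $x_{<j}\in Z_{0,j-1}$ and $\pi_j(x_{\le j})\notin\mathcal B$;
- for some $1\le i<j$, we have $x_{<j}\in Z_{i,j-1}$ and $\nabla_{x_i}V_i\cdot f_i(\pi_j(x_{\le j}))\ge0$.

The set $E$ is closed. It misses the graph of $h_j$, because $\pi_j(x_{\le j})=\pi_{j-1}(x_{<j})$ there. By properties 1 and 3 of Lemma 1, $V_j$ has a positive lower bound on the part of $E$ where $x_{<j}$ lies in any given compact set. A partition of unity therefore gives a smooth $a_j>0$ with $V_j>a_j$ on $E$.

This proves the inclusion in (16), and the inequality for $i<j$. For $i=j$ the inequality follows from property 2, since $Y_j\ge0$ implies $e_j\ne0$.

*Step 2: the gain.* Write $Z_i=Z_{iN}$. Since $\pi_N$ is the identity, we have $Z_0\subset\mathcal B$, and

$$\beta_i(x):=-\nabla_{x_i}V_i\cdot f_i(x)>0\quad\text{on }Z_i.$$

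Along solutions of (7),

$$\dot Y_i+\sum_{l<i}|\dot Y_l|\le-(1+k|v_{<i}|)\,\beta_i+B_i\,|v_{<i}|,\qquad B_i:=|\nabla_{x_i}V_i|\,|S_i|+\sum_{l\le i}|\nabla Y_l|,$$

where $S_1=0$. Here we used that, for $l<i$, the function $Y_l$ depends only on $x_{<i}$.

The function $B_i/\beta_i$ is continuous on the closed set $Z_i\setminus\mathcal B$. By Tietze's extension theorem and a cutoff, there is a continuous $k_*\ge0$ that vanishes near the origin and satisfies $k_*\ge B_i/\beta_i$ on $Z_i\setminus\mathcal B$ for every $i$. For $k\ge k_*$ we obtain

$$\dot Y_i+\sum_{l<i}|\dot Y_l|\le-\beta_i\quad\text{on }Z_i\setminus\mathcal B. \tag{17}$$

*Step 3: convergence.* Put $W=\sum_i\max\{Y_i,0\}$. Its sublevel sets are compact: a bound on $W$ bounds $x_1$, then $x_2$, and so on, by property 3.

Consider a solution before it enters $\mathcal B$. At each time, let $i$ be the largest index with $Y_i\ge0$. It exists because $Z_0\subset\mathcal B$. Then $x\in Z_i$, and the terms of $W$ with index above $i$ vanish near $x$.

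If $Y_i=0$ at that time, then $\dot Y_i<0$ by (17), so the time is an isolated zero of $Y_i(x(\cdot))$. There are only countably many such times. At all other times, (17) gives $D^+W\le-\beta_i$.

The function $W(x(t))$ is locally Lipschitz in $t$, so it is nonincreasing. The solution thus stays in the compact set $\Omega=\{W\le W(x(0))\}$. There is $\beta>0$ with $\beta_i\ge\beta$ on $\Omega\cap Z_i$ for all $i$. Hence $W$ decreases at rate at least $\beta$, and the solution enters $\mathcal B$ in finite time. Together with part 1, this proves part 2.

### 3) Global exponential stability

*Step 1: Lipschitz Lyapunov functions.* Fix $\nu\in(\lambda,c)$ and $T>0$ with $\kappa e^{-(c-\nu)T}\le1/2$. We show by downward induction that $g_i$ and $h_i$ are globally Lipschitz. This holds for $g_N=f_N$.

Suppose that $g_i$ is Lipschitz. By Grönwall's inequality, its flow $\phi_\tau(p,z)$ is Lipschitz in $(p,z)$, uniformly for $\tau\in[0,T]$. Since $h_i(p')=\phi_T(p',h_i(p'))$,

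$$\begin{aligned}
|h_i(p')-h_i(p)|&\le|\phi_T(p',h_i(p'))-\phi_T(p,h_i(p'))|+|\phi_T(p,h_i(p'))-h_i(p)|\\
&\le C|p'-p|+\tfrac12|h_i(p')-h_i(p)|.
\end{aligned}$$

So $h_i$ is Lipschitz, and hence so are $\pi_{i-1}$ and $g_{i-1}$.

Now define

$$V_i(p,z)=\sup_{\tau\ge0}e^{\nu\tau}|\phi_\tau(p,z)-h_i(p)|.$$

The supremum is attained on $[0,T]$, so $V_i$ is globally Lipschitz. Moreover,

$$|e_i|\le V_i\le\kappa|e_i|,\qquad V_i(p,\phi_\tau(p,z))\le e^{-\nu\tau}V_i(p,z). \tag{18}$$

Let $L\ge1$ bound the norms $|S_i|$ and the Lipschitz constants of $f$, of the $f_i\circ\pi_j$, and of the $V_i$. Telescoping gives

$$|f_i-g_i|\le\sum_{j>i}|f_i\circ\pi_j-f_i\circ\pi_{j-1}|\le L\sum_{j>i}|e_j|. \tag{19}$$

*Step 2: decay outside a ball.* Choose weights $0<\theta_1\le\dots\le\theta_N$ with $L^2\sum_{j>i}\theta_i/\theta_j\le\nu-\lambda$ for all $i$, and put $W=\max_i\theta_iV_i$. The $h_i$ are Lipschitz and vanish at the origin, so $C_2^{-1}|x|\le W\le C_2|x|$ for some $C_2$.

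Let $i$ attain the maximum. Then $|e_j|\le(\theta_i/\theta_j)V_i$, and (19) gives $L|f_i-g_i|\le(\nu-\lambda)V_i$.

Write $\gamma=k|v_{<i}|$. Compare the solution at time $t+s$ with the point $(p,\phi_{(1+\gamma)s}(p,z))$, where $(p,z)=x_{\le i}(t)$, and let $s\downarrow0$. By (7), (18) and the Lipschitz bound on $V_i$,

$$\begin{aligned}
D^+V_i&\le-(1+\gamma)\nu V_i+(1+\gamma)L|f_i-g_i|+2L^2|v_{<i}|\\
&\le-\lambda V_i-(\lambda kV_i-2L^2)\,|v_{<i}|.
\end{aligned}$$

Let $r$ be the radius from part 1. For $|x|\ge r$ we have $V_i\ge|x|/(C_2\theta_N)$ and $1+|f|\le(L+1/r)|x|$. Set

$$K_*=2L^2C_2\theta_N(L+1/r)/\lambda.$$

Then (9) gives $\lambda kV_i\ge2L^2$, and so $D^+W\le-\lambda W$ while $|x|\ge r$.

It follows that $|x(t)|\le C_2^2e^{-\lambda t}|x(0)|$ up to the first time $t_1$ at which $|x|\le r$. From $t_1$ on, part 1 applies. Multiplying the two estimates proves part 3.

*Step 3: two consequences of Assumption 3.* We finally verify two facts quoted in Section III.

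First, (18) and the Lipschitz bound give $\nu|e_i|\le L|g_i|$. With (19), downward induction yields $|x|\le C|f(x)|$.

Second, let $f$ be differentiable at the origin. Suppose that $f_{\le i}\circ\pi_i$ has Jacobian $J^i$ there, which holds for $i=N$. Then $\epsilon^{-1}\phi_\tau(0,\epsilon w)\to e^{A_i\tau}w$ as $\epsilon\to0$, so $|e^{A_i\tau}|\le\kappa e^{-c\tau}$. Since $h_i$ is Lipschitz, the identity $g_i(p,h_i(p))=0$ gives

$$J^i_{i,<i}\,p+A_ih_i(p)=o(|p|).$$

Thus $\nabla h_i(0)=S_i^*$, and by the chain rule $f_{<i}\circ\pi_{i-1}$ has Jacobian $J^{i-1}$ at the origin. By induction, Assumption 2 holds with $\alpha\ge c$. ∎

## References

[1] M. Picallo, S. Bolognani and F. Dörfler, "Sensitivity-conditioning: Beyond singular perturbation for control design on multiple time scales," arXiv:2101.04367.

[2] A. N. Tikhonov, "Systems of differential equations containing small parameters in the derivatives," *Mat. Sbornik*, vol. 31, 1952.

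[3] H. K. Khalil, *Nonlinear Systems*, 3rd ed. Prentice Hall, 2002.

[4] A. R. Teel, L. Moreau and D. Nešić, "A unified framework for input-to-state stability in systems with two time scales," *IEEE Trans. Automat. Control*, vol. 48, 2003.

[5] I. Subotić, D. Groß, M. Colombino and F. Dörfler, "A Lyapunov framework for nested dynamical systems on multiple time scales with application to converter-based power systems," arXiv:1911.08945.

[6] L. Cothren, F. Bullo and E. Dall'Anese, "Online feedback optimization and singular perturbation via contraction theory," arXiv:2310.07966.

[7] G. Carnevale, N. Bastianello, L. Schenato, G. Notarstefano and R. Carli, "Timescale separation through the lens of operator theory," arXiv:2608.02443.

[8] A. Davydov, V. Centorrino, A. Gokhale, G. Russo and F. Bullo, "Time-varying convex optimization: A contraction and equilibrium tracking approach," arXiv:2305.15595.

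[9] "Approximate sensitivity conditioning and singular perturbation analysis for power converters," arXiv:2203.16811.

[10] T. Chen, Y. Sun, Q. Xiao and W. Yin, "A single-timescale method for stochastic bilevel optimization," arXiv:2102.04671.

[11] S. Sharifi, N. Abolfazli, E. Yazdandoost Hamedani and M. Fazlyab, "Safe gradient flow for bilevel optimization," arXiv:2501.16520.

[12] T. Liu and Z.-P. Jiang, "Singular perturbation: When the perturbation parameter becomes a state-dependent function," arXiv:2406.00753.

[13] R. Sepulchre, M. Janković and P. V. Kokotović, *Constructive Nonlinear Control*. Springer, 1997.

[14] A. Ilchmann, *Non-Identifier-Based High-Gain Adaptive Control*. Springer, 1993.

[15] J. M. Ortega and W. C. Rheinboldt, *Iterative Solution of Nonlinear Equations in Several Variables*. Academic Press, 1970.

[16] J. Kurzweil, "On the inversion of Lyapunov's second theorem on stability of motion," *Czechoslovak Math. J.*, vol. 6, 1956.

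[17] F. H. Clarke, Yu. S. Ledyaev and R. J. Stern, "Asymptotic stability and smooth Lyapunov functions," *J. Differential Equations*, vol. 149, 1998.

[18] Z.-P. Jiang, I. M. Y. Mareels and Y. Wang, "A Lyapunov formulation of the nonlinear small-gain theorem for interconnected ISS systems," *Automatica*, vol. 32, 1996.
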